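\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\def\HH{{\mathcal H}}
\def\RR{{\mathcal R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Riesz transforms of all orders]
{Dimension free Riesz transforms of all orders\\ for Grushin operators and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz transforms, Grushin operator, nilpotent Lie group, dimension free estimates.}
\subjclass{42B20, 22E30, 43A80.}

\begin{abstract}
Let $G=-\Delta_\xi-|\xi|^{2d}\Delta_\eta$ on $\R^n\times\R^m$, where $d$ is a positive integer.
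We show that the full vector of its Riesz transforms of any order has $L^p$ bounds,
$1<p<\infty$, which depend on neither $n$ nor $m$. More generally, for a sum of squares of
vector fields coming from a measure preserving action of a nilpotent group, we prove two sided
bounds which depend only on $p$, the order and the step. This covers all stratified groups, where
it is known that the dependence on the step cannot be removed for $p>2$.
\end{abstract}
\maketitle

\section{Introduction}
For a positive integer $d$, the Grushin operator $G=-\Delta_\xi-|\xi|^{2d}\Delta_\eta$ on
$\R^n\times\R^m$ is minus the sum of the squares of the vector fields
\begin{equation}\label{grushin}
\frac{\partial}{\partial\xi_j},\qquad \xi_{j_1}\cdots\xi_{j_d}\frac{\partial}{\partial\eta_l}
\qquad(1\le j,j_1,\dots,j_d\le n,\ 1\le l\le m),
\end{equation}
whose commutators of length $d+2$ are all zero. We work with arbitrary families of this kind. Let
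$\Omega$ be a manifold with a smooth positive measure. We call $X=(X_1,\dots,X_N)$ a
\emph{nilpotent system of step $s$} if the $X_j$ are complete smooth real vector fields on
$\Omega$, their flows preserve the measure, and all their commutators of length $s+1$ vanish. Any
left invariant vector fields on a nilpotent Lie group of step at most $s$ form such a system. Let
$L$ be the self-adjoint closure of $-\sum_jX_j^2$ on $C_c^\infty(\Omega)$. The vector of Riesz
transforms of order $k$ is
$$\RR^{(k)}=X^kL^{-k/2},\qquad\text{where}\quad
|X^ku|=\Big(\sum_{j_1,\dots,j_k=1}^N|X_{j_1}\cdots X_{j_k}u|^2\Big)^{1/2}.$$
It is defined at first on the functions in $L^2(\Omega)$ whose spectrum with respect to $L$ is a
compact subset of $(0,\infty)$, and is put equal to zero on $\ker L$. Bounds on $L^p$ with
constants depending on the system are known: see Folland \cite{Fo} for stratified groups,
\cite{ERS} for nilpotent groups, and Robinson and Sikora \cite{RS} for $G$. Sanjay and
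Thangavelu \cite{ST} showed that for $G$ with $d=m=1$, and for $k=1$, the bound is independent of
$n$. Our main result says that the step is the only feature of the system which enters the
constant.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $k,s$ be positive integers. There is a constant $C=C(p,k,s)$ with the
following property. For every nilpotent system of step $s$, the operator $\RR^{(k)}$ extends
boundedly to $L^2(\Omega)$, and
$$C^{-1}\|f\|_p\le\|\RR^{(k)}f\|_p\le C\|f\|_p$$
for all $f\in L^2\cap L^p(\Omega)$ orthogonal to $\ker L$. Moreover,
$$C^{-1}\|L^{k/2}u\|_p\le\|X^ku\|_p\le C\|L^{k/2}u\|_p,\qquad u\in C_c^\infty(\Omega).$$
\end{thm}

The fields \eqref{grushin} form a system of step $d+1$. Also $\ker G=\{0\}$, since a function in
$\ker G$ does not depend on $\xi$. So the following is a special case.

\begin{cor}\label{cor}
For the Grushin operator $G$ and the fields \eqref{grushin},
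$$C^{-1}\|f\|_p\le\|\RR^{(k)}f\|_p\le C\|f\|_p,\qquad f\in L^p(\R^n\times\R^m),\quad 1<p<\infty,$$
where $C$ depends only on $p$, $k$ and $d$.
\end{cor}

The vector $\RR$ of \cite{ST} has the components
$(\mp\partial_{\xi_j}+i\xi_j\partial_\eta)G^{-1/2}$, so that $|\RR f|=\sqrt2\,|\RR^{(1)}f|$. Thus
\cite[Theorem 1.1]{ST} is the upper bound in the case $d=m=k=1$.

Dimension free bounds for Riesz transforms begin with Stein's theorem \cite{St83} on $\R^n$. For
first order transforms they were obtained on the Heisenberg groups by Coulhon, M\"uller and
Zienkiewicz \cite{CMZ}, and on groups of Heisenberg type by Lust-Piquard \cite{LP04} and Barbas
\cite{Ba}. Certain individual transforms of higher order on the Heisenberg groups are treated in
\cite{ST2}. Recently Ouyang, Spector and Stockdale \cite{OSS} found a dimension free weak type
$(1,1)$ bound on $\R^n$, and their method has settled the case $k=1$, $1<p\le2$ in great
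generality \cite{MWZ,CJLL,Ou}. We claim no novelty for the upper bound in that case. The work
closest to ours is that of Mao, Wang and Zhang \cite{MWZ}. They prove that for $p\le2$ the norm of
$\RR^{(1)}$ is bounded uniformly over all stratified groups, and that for each $p>2$ it is
unbounded along a sequence of groups whose steps tend to infinity. In \cite[Remark 1.5]{MWZ} they
leave open whether a restriction on the step restores a uniform bound. Theorem \ref{main} shows
that it does, for every step and every order, and their examples show that $s$ cannot be dropped
from $C(p,k,s)$. We do not determine the best dependence on $p$, $k$ or $s$.

The method of rotations in \cite{CMZ,LP04,ST} relies on uniform integral bounds for the
derivatives of the heat kernel $p_1$. Such bounds are special to the groups considered there. On
the free group of step two with $N$ generators, for instance, differentiating
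$\int p_t\log p_t=\text{const}-\frac{N^2}{2}\log t$ gives $\int|X_1p_1|^2/p_1=N/2$. For the same
reason the pointwise gradient inequality from which Chen, Duong, Li and Yan \cite{CDLY} derive
bounds for $p>2$ on Riemannian manifolds does not hold uniformly on these groups. We proceed
differently, and split the Riesz transform according to the ratio of the frequencies of the output
and the input. On $L^q$ the pieces grow at most like a fixed power of this ratio. On $L^2$ they
decay faster than any power, with constants depending only on the power and the step. This $L^2$
estimate is the main new ingredient.

Several of the tools are borrowed. Square functions are used as in \cite{St70,St83}, and
interpolation between $L^2$ decay and a crude $L^q$ bound is familiar from \cite{DR}. The
pointwise bound in Section \ref{sec:rep} comes from the semigroup interpolation of Bakry and
\'Emery, see \cite{BGL}. Differentiation in Gaussian random directions goes back to Pisier
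\cite{Pi}, and an induction starting from the centre of the Lie algebra is a standard device for
maximal estimates, as in Helffer and Nourrigat \cite{HN}.

Theorem \ref{main} also applies to Schr\"odinger operators. Let $a_j,b_l$ be finitely many real
polynomials of degree at most $d$ on $\R^n$, let $V=\sum_lb_l^2$, and let
$H=-\sum_j(\partial_{\xi_j}+ia_j)^2+V$. The fields $\partial_{\xi_j}+a_j\partial_\eta$ and
$b_l\partial_\eta$ on $\R^n\times(\R/2\pi\mathbb Z)$ form a system of step $d+1$. Taking functions
$u(\xi)e^{i\eta}$ with $u\in C_c^\infty(\R^n)$, we find that
$$\big\|(|(\nabla+ia)u|^2+V|u|^2)^{1/2}\big\|_p\qquad\text{and}\qquad\|H^{1/2}u\|_p$$
are comparable for $1<p<\infty$, with constants depending only on $p$ and $d$. For earlier
dimension free results see \cite{HRST,LP06} on the Hermite operator and \cite{UZ} on polynomial
potentials satisfying a condition of Fefferman.

\section{Riesz transforms for nilpotent systems}
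Fix a nilpotent system of step $s$. Constants denoted by $C$ may depend on $s$ and on the exponents
and integer parameters in a statement, but never on $N$, $\Omega$ or the system. We give $\C^N$
the Euclidean norm, and functions of $L$ act on vectors componentwise.

Let $\F$ be the simply connected free nilpotent Lie group of step $s$ with $N$ generators. By a
theorem of Palais \cite[Chapter IV]{Pa}, a finite dimensional Lie algebra of vector fields which is
generated by complete ones comes from a Lie group action. Hence $\F$ acts on $\Omega$ on the right,
and its generators induce the fields $X_j$. The action preserves the measure, so
$\pi(g)f(x)=f(xg)$ is a unitary representation of $\F$. Let $\D\supset C_c^\infty(\Omega)$ be its
space of smooth vectors. The $X_j$ preserve $\D$ and are skew-symmetric on it. For $v\in\D^N$ we
write $X^*v=-\sum_jX_jv_j$.

The heat kernels $p_t$ of the sub-Laplacian of $\F$ form a convolution semigroup of symmetric
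probability densities in the Schwartz class \cite[Section 1.G]{FS}. Therefore
$P_t=\pi(p_t)=\int_\F p_t(g)\pi(g)\,dg$ is a self-adjoint, positivity preserving semigroup, which
is contractive on all $L^p$ and satisfies $P_t1=1$. Each $P_t$ maps $L^2$ continuously into $\D$,
and the generator equals $\sum_jX_j^2$ on $\D$. The functions $P_tu$ with $u\in C_c^\infty$ span a
core for the generator, and by cutting off $p_t$ we can approximate them in $\D$ by elements of
$C_c^\infty$. Thus $L$ is indeed self-adjoint, and $P_t=e^{-tL}$. We have
\begin{equation}\label{iso}
\|Xf\|_2=\|L^{1/2}f\|_2,\qquad f\in\D.
\end{equation}
Functions with bounded spectrum lie in $P_1L^2\subset\D$. In particular $X$ annihilates $\ker L$,
and hence $X_j\D$ is orthogonal to $\ker L$. We denote by $\D_0$ the space of functions whose
spectrum is compact in $(0,\infty)$. It is dense in $(\ker L)^\perp$.

Let $\HH=L^2((0,\infty),dt/t)$, so that $|F_t|_\HH=(\int_0^\infty|F_t|^2\,dt/t)^{1/2}$ for a family
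$(F_t)$ of functions on $\Omega$. Put $P^*f=\sup_{t>0}|P_tf|$ and $g_j(f)=|(tL)^jP_tf|_\HH$.
Stein's maximal and Littlewood--Paley theorems \cite[Chapters III, IV]{St70} state that
\begin{equation}\label{stein}
\|P^*f\|_q\le C_q\|f\|_q,\qquad\|g_j(f)\|_q\le C_{q,j}\|f\|_q\qquad(1<q<\infty,\ j\ge1),
\end{equation}
with the same constants for all symmetric diffusion semigroups. We also use the following standard
consequence of the Khintchine--Kahane inequalities. If $T$ is a bounded linear operator between
$L^q$ spaces of Hilbert space valued functions, then
\begin{equation}\label{MZ}
\Big\|\Big(\sum_i|Tf_i|^2\Big)^{1/2}\Big\|_q\le
C_q\|T\|\,\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_q.
\end{equation}
In particular the bound for $g_j$ holds for $\C^N$ valued functions, uniformly in $N$.

We shall write $\RR^{(k)}$ as a product of operators $L^{\alpha/2}XL^{-(\alpha+1)/2}$. For these
the result is as follows.

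\begin{thm}\label{single}
For $\alpha\in\R$ there is a unique bounded operator $T_\alpha:L^2(\Omega)\to L^2(\Omega;\C^N)$
which vanishes on $\ker L$, has range orthogonal to $(\ker L)^N$, and satisfies
\begin{equation}\label{Ta}
\la T_\alpha f,v\ra=\la XL^{-(\alpha+1)/2}f,L^{\alpha/2}v\ra,\qquad f\in\D_0,\ v\in\D_0^N.
\end{equation}
For $1<p<\infty$ and $f\in L^2\cap L^p$ we have $\|T_\alpha f\|_p\le C(p,\alpha,s)\|f\|_p$.
\end{thm}

The proof, given in Section \ref{sec:main}, exhibits $T_\alpha$ as an integral of the following
operators. Let $M$ be a positive integer, to be chosen there, and let $Q_t=(tL)^MP_t$. For
$\theta>0$ define $S_\theta:L^2(\Omega)\to L^2(\Omega;\C^N)$ by
\begin{equation}\label{S}
\la S_\theta f,v\ra=\int_0^\infty\sqrt t\,\la XQ_t^2f,Q_{\theta t}^2v\ra\,\frac{dt}{t}.
\end{equation}
The spectral theorem gives $\int_0^\infty\|Q_tf\|_2^2\,dt/t\le C\|f\|_2^2$. Hence the integral
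converges absolutely and
\begin{equation}\label{Ssup}
\|S_\theta\|_{2\to2}\le C\sup_{t>0}\|\sqrt t\,Q_{\theta t}XQ_t\|_{2\to2},
\end{equation}
the right side being finite by \eqref{iso}. We estimate $S_\theta$ on $L^q$ in Section
\ref{sec:rep} and on $L^2$ in Section \ref{sec:L2}.

\section{A representation for the smoothed gradient}\label{sec:rep}
For $h>0$ and $i=0,1$ consider the averages
$$K_h^if=\frac1{\sqrt h}\int_0^h\Big(\frac rh\Big)^iP_rXP_{h-r}f\,dr.$$
They are bounded on $L^2$, since $\|XP_t\|_{2\to2}\le t^{-1/2}$. They obey a dimension free
pointwise bound, and $P_hX$ can be recovered from them.

\begin{prop}\label{rep}
{\rm(i)} For $f\in\D$ and $v\in\D^N$,
$$\sqrt h\,\la Xf,P_hv\ra=\la K_h^0f,v\ra+\la K_h^1(hLf),v\ra-\la K_h^1f,hLv\ra.$$
{\rm(ii)} For $1<\rho<2$ and $f\in L^2$ we have $|K_h^if|\le C_\rho(P_h|f|^\rho)^{1/\rho}$ almost
everywhere.
\end{prop}
\begin{proof}
By \eqref{iso} the function $\phi(r)=\la XP_{h-r}f,P_rv\ra$ is $C^1$ on $[0,h]$, with
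$$\phi'(r)=\la XP_{h-r}Lf,P_rv\ra-\la XP_{h-r}f,P_rLv\ra.$$
Part (i) is the identity $h\phi(h)=\int_0^h(\phi(r)+r\phi'(r))\,dr$ divided by $\sqrt h$.

For (ii), by linearity and density we may take $0\le f\in C_c^\infty$. Let $\epsilon>0$ and
$u_r=P_{h-r}(f+\epsilon)$. For $x\in\Omega$ and $r<h$ the function $g\mapsto u_r(xg)$ on $\F$ is
smooth, is at least $\epsilon$, and is bounded together with its left invariant derivatives. This
justifies the computation
$$\frac{d}{dr}P_r(u_r^\rho)=P_r\big(-L(u_r^\rho)+\rho u_r^{\rho-1}Lu_r\big)
=\rho(\rho-1)P_r\big(u_r^{\rho-2}|Xu_r|^2\big).$$
Put $U=P_h((f+\epsilon)^\rho)$. Jensen's inequality gives
$P_r(u_r^{2-\rho})\le(P_h(f+\epsilon))^{2-\rho}\le U^{(2-\rho)/\rho}$. So by the Cauchy--Schwarz
inequality,
$$|K_h^if|^2\le\int_0^h|P_rXu_r|^2\,dr
\le\int_0^hP_r\big(u_r^{\rho-2}|Xu_r|^2\big)P_r(u_r^{2-\rho})\,dr
\le\frac{U^{2/\rho}}{\rho(\rho-1)}.$$
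Now let $\epsilon\to0$.
\end{proof}

\begin{prop}\label{Lq}
For $1<q<\infty$ and $f\in L^2\cap L^q$,
$$\|S_\theta f\|_q\le C(q,M)\max(1,\theta^{-1/2})\|f\|_q.$$
\end{prop}
\begin{proof}
We first show that for $\kappa>0$ and any measurable family $(F_t)$ in $L^2$,
\begin{equation}\label{square}
\big\||K^i_{\kappa t}F_t|_\HH\big\|_q\le C_q\big\||F_t|_\HH\big\|_q.
\end{equation}
Fix $1<\rho<\min(2,q)$ and let $\phi=|F_t|_\HH\in L^q$. We read $|F_t|^2\phi^{\rho-2}$ as zero
where $\phi=0$. By H\"older's inequality,
$$(P_{\kappa t}|F_t|^\rho)^{2/\rho}\le
P_{\kappa t}(|F_t|^2\phi^{\rho-2})\,\big(P^*(\phi^\rho)\big)^{(2-\rho)/\rho}.$$
With $\psi=\int_0^\infty P_{\kappa t}(|F_t|^2\phi^{\rho-2})\,dt/t$, Proposition \ref{rep}(ii)
therefore gives
$$|K^i_{\kappa t}F_t|_\HH\le C\psi^{1/2}\big(P^*(\phi^\rho)\big)^{(2-\rho)/(2\rho)}
\le C\big(\psi+P^*(\phi^\rho)\big)^{1/\rho}.$$
For $\chi\ge0$ we have $\int\psi\chi\le\int\phi^\rho P^*\chi$. By duality and \eqref{stein}, both
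$\psi$ and $P^*(\phi^\rho)$ have $L^{q/\rho}$ norm at most $C\|\phi\|_q^\rho$. This proves
\eqref{square}.

Now let $v\in L^2\cap L^{q'}(\Omega;\C^N)$. Put $\kappa=\min(1,\theta)$ and $\beta=2\theta-\kappa$,
so that $\kappa\le\theta\le\beta$, and let
$$f_t=(tL)^{2M}P_{2t}f,\qquad v_t=(\theta tL)^{2M}P_{\beta t}v.$$
Then $Q_t^2f=f_t$ and $Q_{\theta t}^2v=P_{\kappa t}v_t$. Proposition \ref{rep}(i) with
$h=\kappa t$ turns \eqref{S} into
$$\la S_\theta f,v\ra=\frac1{\sqrt\kappa}\int_0^\infty\Big(\la K^0_{\kappa t}f_t,v_t\ra
+\la K^1_{\kappa t}(\kappa tLf_t),v_t\ra-\la K^1_{\kappa t}f_t,\kappa tLv_t\ra\Big)\frac{dt}t.$$
Rescaling $t$ shows that
$$|f_t|_\HH\le g_{2M}(f),\qquad|\kappa tLf_t|_\HH\le g_{2M+1}(f),$$
and the same inequalities hold with $v_t,v$ in place of $f_t,f$. By \eqref{square},
\eqref{stein} and H\"older's inequality we get
$|\la S_\theta f,v\ra|\le C\kappa^{-1/2}\|f\|_q\|v\|_{q'}$.
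\end{proof}

\section{A dimension free $L^2$ estimate}\label{sec:L2}
The constants of the previous section do not involve $s$. The step enters through the next
result.

\begin{prop}\label{L2}
We have $\|S_\theta\|_{2\to2}\le C(M,s)\min(\theta,\theta^{-1})^M$.
\end{prop}

To prove it we need bounds for $L^MX$ and $L^MX^*$ on functions with bounded spectrum. We keep
track of the sums over indices by means of random directions. Let $\gamma_1,\gamma_2,\dots$ be
independent standard Gaussian vectors in $\R^N$, and put
$$Y_a=\sum_{j=1}^N\gamma_{a,j}X_j,\qquad\text{so that}\qquad
\E Y_a^2=-L,\quad\E\|Y_af\|^2=\|Xf\|^2.$$
In this section $\|\cdot\|$ is the $L^2$ norm.

A \emph{bracket} of length $l$ is an iterated commutator of $l$ of the letters $Y_a$, with
repetitions allowed. Brackets are skew-symmetric on $\D$, and those of length greater than $s$
vanish. A \emph{monomial} is a formal product $w=W_1\cdots W_r$, $r\ge0$, of brackets of length at
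most $s$, and $w^*=(-1)^rW_r\cdots W_1$. The \emph{type} of $w$ is
$\tau=(\tau_1,\dots,\tau_s)\in\N^s$, where $\tau_l\ge0$ is the number of factors of length $l$. We
write $\tau=(\tau_1,\tau')$ and denote the unit vectors by $e_l$. Both $\N^s$ and $\N^{s-1}$ are
ordered lexicographically: $\sigma<\tau$ means that $\sigma_l<\tau_l$ at the first index where
they differ. These are well orderings.

Interchanging adjacent factors of lengths $l$ and $l'$ in a monomial of type $\tau$ changes it by a
monomial of type $\tau-e_l-e_{l'}+e_{l+l'}$, or by zero if $l+l'>s$. This gives two rules for
monomials $w,\tilde w$ of type $\tau$ which have the same factors in different orders.
\begin{itemize}
\item[(R1)] $w-\tilde w$ is a sum of monomials of types $\sigma<\tau$.
\item[(R2)] If the factors of length one occur in the same order in $w$ and $\tilde w$, these
types can be taken to satisfy $\sigma_1\le\tau_1$ and $\sigma'<\tau'$.
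\end{itemize}
Indeed, in (R2) one never has to interchange two factors of length one. The sums depend only on
$s$ and on the formal expressions $w,\tilde w$.

Let $B$ be the set of $f\in L^2$ with $\|f\|\le1$ and spectrum in $[0,1]$. Note that
$LB\subset B$. Put
$$A(w)=\sup_{f\in B}\big(\E\|wf\|^2\big)^{1/2},\qquad\Phi(w)=\sup_{f\in B}|\E\la wf,f\ra|,$$
and let $A_\tau$ be the maximum of $A(w)$ over the monomials of type $\tau$. Up to renaming the
letters there are finitely many of these. For each fixed system $A_\tau$ is finite, because
$f=P_1(e^Lf)$ and $\|e^Lf\|\le e$ for $f\in B$. We call $\tau$ \emph{good} if $A_\tau$ is bounded
by a constant depending only on $\tau$ and $s$.

\begin{prop}\label{good}
Every type is good.
\end{prop}

The proof needs three lemmas, in which constants may depend on the formal monomials involved. The
first is a form of H\"ormander's argument with commutators of flows \cite{Ho}.

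\begin{lem}\label{sub}
Let $W$ be a bracket of length $l\le s$ in $Y_{a_1},\dots,Y_{a_l}$. For every $\epsilon>0$, every
$F\in\D$ and every value of the Gaussian vectors,
$$\|WF\|\le\epsilon\sum_{i=1}^l\|Y_{a_i}WF\|+C(\epsilon,s)\|F\|.$$
\end{lem}
\begin{proof}
The free nilpotent group of step $s$ with generators $y_1,\dots,y_l$ is generated by the subgroups
$\exp\R y_i$. Hence the exponential of the corresponding bracket of $y_1,\dots,y_l$ is a finite
product $\prod_\nu\exp(c_\nu y_{i_\nu})$, which depends only on $s$ and the shape of the bracket.
Apply the homomorphism into $\F$ given by $y_i\mapsto t^{1/l}Y_{a_i}$, and then $\pi$. We obtain the
identity of unitary operators $e^{tW}=\prod_\nu\exp(c_\nu t^{1/l}Y_{a_{i_\nu}})$ for $t>0$.
Therefore $\|e^{tW}u-u\|\le Ct^{1/l}\sum_i\|Y_{a_i}u\|$ for $u\in\D$. Take $u=WF$ and write
$$WF=\frac1h\int_0^h(u-e^{tW}u)\,dt+\frac1h(e^{hW}F-F).$$
The lemma follows on choosing $h$ so that $Ch^{1/l}=\epsilon$.
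\end{proof}

The second lemma removes one letter from a monomial. Its point is that this letter is allowed to
occur in the other factors as well.

\begin{lem}\label{remove}
Let $w$ be a monomial of type $\tau$ and let $Y_a$ be any letter. There are finitely many
monomials $z_\nu$, depending only on $w$, $a$ and $s$, such that
$$A(Y_aw)^2\le CA(w)^2+C\sum_\nu\Phi(z_\nu).$$
Their types $\sigma$ satisfy $\sigma<2(\tau+e_1)$. If $\tau_1=0$, they satisfy $\sigma_1\le2$ and
$\sigma'<2\tau'$.
\end{lem}
\begin{proof}
Let $f\in B$, $F=wf$ and $D=\E\|XF\|^2$. Choose two distinct letters $Y_b,Y_c$ which do not occur
in $Y_aw$. With $z=w^*wY_bY_b-w^*Y_bY_bw$ we have
\begin{equation}\label{D}
D=-\E\la w^*Y_b^2wf,f\ra=\E\la wLf,wf\ra+\E\la zf,f\ra\le A(w)^2+\Phi(z),
\end{equation}
because $Lf\in B$.

Let $\delta$ be the number of occurrences of $Y_a$ in $w$, counting those inside brackets. Write
$\partial_j=\partial/\partial\gamma_{a,j}$, and let $\partial_j^*=\gamma_{a,j}-\partial_j$ be its
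adjoint for the Gaussian measure. Each $X_iF$ is an $L^2$ valued polynomial of degree at most
$\delta$ in $\gamma_a$. Expanding it in Hermite polynomials gives
$\sum_j\E\|\partial_jX_iF\|^2\le\delta\,\E\|X_iF\|^2$. Hence, by the Cauchy--Schwarz inequality,
$$J=\sum_{i,j}\E\la X_i\partial_jF,X_j\partial_iF\ra\qquad\text{satisfies}\qquad|J|\le\delta D.$$
We split
$$Y_aF=\sum_i\partial_i^*X_iF+\sum_iX_i\partial_iF=F_1+F_2.$$
Since $[\partial_j,\partial_i^*]$ is $1$ for $i=j$ and $0$ otherwise, $\E\|F_1\|^2=D+J$.

For $F_2$, let $w_b=\sum_j\gamma_{b,j}\partial_jw$ and $w_c=\sum_j\gamma_{c,j}\partial_jw$. Thus
$w_b$ is the sum of the $\delta$ monomials of type $\tau$ obtained from $w$ by changing one
occurrence of $Y_a$ into $Y_b$, and likewise for $w_c$. Integration in $\gamma_b$ and $\gamma_c$
gives
$$\E\la Y_bw_bf,Y_cw_cf\ra=\E\|F_2\|^2,\qquad\E\la Y_bw_cf,Y_cw_bf\ra=J.$$
Hence $\E\|F_2\|^2=J+\E\la\tilde zf,f\ra$, where
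$$\tilde z=w_b^*Y_cY_bw_c-w_c^*Y_cY_bw_b.$$
Together with \eqref{D} this yields
$$\E\|Y_aF\|^2\le(2+4\delta)\big(A(w)^2+\Phi(z)\big)+2\Phi(\tilde z).$$
Both $z$ and $\tilde z$ are sums of differences of two monomials of type $2(\tau+e_1)$ with the
same factors. If $\tau_1=0$, the only factors of length one are $Y_b,Y_b$ in $z$ and $Y_c,Y_b$ in
$\tilde z$, and they stand in the same order in both terms. So (R1) and (R2) give the required
types.
\end{proof}

The third lemma shows that the error terms above are at most linear in the quantities which we
want to bound.

\begin{lem}\label{split}
Let $z$ be a monomial of type $\sigma$.
\begin{itemize}
\item[(i)] Suppose that all types smaller than $\tau$ are good. If $\sigma<2\tau$, then
$\Phi(z)\le C(1+A_\tau)$.
\item[(ii)] Let $\omega\in\N^{s-1}$, and suppose that $(0,\tilde\omega)$ and $(1,\tilde\omega)$
are good for all $\tilde\omega<\omega$. If $\sigma_1\le2$ and $\sigma'<2\omega$, then
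$\Phi(z)\le C(1+A_{(0,\omega)}+A_{(1,\omega)})$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $l$ be the first index with $\sigma_l\ne2\tau_l$, so that $\sigma_l\le2\tau_l-1$. Put
$$\mu=(\tau_1,\dots,\tau_{l-1},\lceil\sigma_l/2\rceil,0,\dots,0),\qquad\nu=\sigma-\mu.$$
Then $\mu\le\tau$ and $\nu<\tau$. Rearrange the factors of $z$ into a product $z_1z_2$ of
monomials of types $\mu$ and $\nu$. By the Cauchy--Schwarz inequality,
$\Phi(z_1z_2)\le A_\mu A_\nu\le C(1+A_\tau)$. By (R1), $z-z_1z_2$ is a sum of monomials of types
smaller than $\sigma$. So the claim follows by induction on $\sigma$.

(ii) In the same way write $\sigma'=\mu'+\nu'$ with $\mu'\le\omega$ and $\nu'<\omega$, and
distribute the factors of length at least two between $z_1$ and $z_2$ accordingly. Put the first
factor of length one, if there is one, into $z_1$, and the second, if there is one, into $z_2$. The
type of $z_2$ is good, so $\Phi(z_1z_2)\le C(1+A_{(0,\omega)}+A_{(1,\omega)})$. Now use (R2) and
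induction on $\sigma'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
We first show, by induction on $\omega\in\N^{s-1}$, that $(0,\omega)$ and $(1,\omega)$ are good.
Write $x=A_{(0,\omega)}$ and $y=A_{(1,\omega)}$. If $\omega=0$, then $x,y\le1$ by \eqref{iso}. Let
$\omega\ne0$. A monomial of type $(1,\omega)$ differs from a monomial $Y_aw$, with $w$ of type
$(0,\omega)$, by monomials whose types are good, by (R2) and the induction hypothesis. Hence Lemmas
\ref{remove} and \ref{split}(ii) give $y^2\le Cx^2+C(1+x+y)$. As $y$ is finite, it follows that
\begin{equation}\label{yx}
y\le C_1(1+x),\qquad C_1=C_1(\omega,s).
\end{equation}
A monomial of type $(0,\omega)$ has the form $Ww_0$, where $W$ is a bracket and $w_0$ has type
$(0,\tilde\omega)$ with $\tilde\omega<\omega$. Apply Lemma \ref{sub} to $F=w_0f$, $f\in B$, and
take the $L^2$ norm in the Gaussian variables. This gives
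$$x\le s\epsilon y+C(\epsilon,\omega,s).$$
Choose $\epsilon=1/(2sC_1)$. Since $x$ is finite, \eqref{yx} shows that $x$, and then $y$, is
bounded in terms of $\omega$ and $s$. Thus all types with $\tau_1\le1$ are good.

The remaining types are treated by induction on $\tau\in\N^s$. Let $\tau_1\ge2$ and suppose that
all smaller types are good. By (R1) a monomial of type $\tau$ differs from some $Y_aw$, with $w$ of
type $\tau-e_1$, by monomials of good types. Lemmas \ref{remove} and \ref{split}(i) give
$$A_\tau^2\le CA_{\tau-e_1}^2+C(1+A_\tau)\le C(1+A_\tau).$$
Since $A_\tau$ is finite, $\tau$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
We claim that if $f$ and the components of $v=(v_1,\dots,v_N)$ have spectrum in $[0,1]$, then
\begin{equation}\label{band}
\|L^MXf\|\le C\|f\|,\qquad\|L^MX^*v\|\le C\|v\|.
\end{equation}
Let $w=Y_2^2\cdots Y_{M+1}^2$, so that $\E w=(-L)^M$. By Jensen's inequality,
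$\|L^MXf\|^2\le\E\|wY_1f\|^2$. The first bound thus follows from Proposition \ref{good}.

For the second, assume $\|v\|=1$. Call $(W,u)$ a \emph{pair} if $W$ is a bracket containing $Y_1$
exactly once and $u$ is a monomial not containing $Y_1$. Then $W=\sum_j\gamma_{1,j}W_j$, where the
$W_j$ are skew-symmetric and do not involve $\gamma_1$. Put
$$R(W,u)=\Big(\E\Big\|\sum_jW_juv_j\Big\|^2\Big)^{1/2}.$$
Repeated use of $Y_aW=WY_a+[Y_a,W]$ expresses $wY_1$ as a sum of products $Wu$ over a list of pairs
which depends only on $M$. Comparing the coefficients of $\gamma_{1,j}$, we see that $wX_j$ is the
corresponding sum of the $W_ju$. By Jensen's inequality again, it is enough to bound $R(W,u)$ for
every pair.

We use downward induction on the length of $W$. If the length exceeds $s$, then $R(W,u)=0$.
Otherwise put $F_j=uv_j$. By skew-symmetry,
$$\la W_jF_j,W_lF_l\ra=\la W_lF_j,W_jF_l\ra+\la[W_j,W_l]F_j,F_l\ra.$$
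Sum over $j,l$ and take expectations. The first terms on the right contribute at most
$$\sum_{j,l}\E\|W_lF_j\|^2=\sum_j\E\|Wuv_j\|^2\le A(Wu)^2.$$
Let $\widetilde W$ be obtained from $W$ by changing $Y_1$ into a letter which does not occur in
$Wu$. The second terms contribute at most
$$\Big(\sum_l\E\Big\|\sum_j[W_j,W_l]F_j\Big\|^2\Big)^{1/2}\Big(\sum_l\E\|F_l\|^2\Big)^{1/2}
\le R([W,\widetilde W],u)\,A(u).$$
Here $([W,\widetilde W],u)$ is a pair whose bracket is twice as long as $W$. By Proposition
\ref{good} and the induction hypothesis, $R(W,u)\le C$. This proves \eqref{band}.

For $\lambda>0$ the system $\lambda^{-1/2}X$ also has step $s$. So for spectra in $[0,\lambda]$ the
bounds \eqref{band} hold with the constant $C\lambda^{M+1/2}$. Splitting the spectrum into the
intervals $[j/t,(j+1)/t)$, we obtain
$$\|L^MXP_t\|_{2\to2}+\|L^MX^*P_t\|_{2\to2}
\le C\sum_{j\ge0}e^{-j}\Big(\frac{j+1}t\Big)^{M+1/2}\le Ct^{-M-1/2}.$$
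Since $Q_t=P_{t/2}(tL)^MP_{t/2}$, the same bound holds with $Q_t$ in place of $P_t$. Now
$$\sqrt t\,Q_{\theta t}XQ_t=\theta^Mt^{M+1/2}P_{\theta t}L^MXQ_t$$
has norm at most $C\theta^M$, and its adjoint $t^{M+1/2}P_tL^MX^*Q_{\theta t}$ has norm at most
$C\theta^{-M-1/2}$. We use the first bound in \eqref{Ssup} when $\theta\le1$ and the second when
$\theta\ge1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
We begin with the operators $T_\alpha$.

\begin{proof}[Proof of Theorem \ref{single}]
Uniqueness follows from the density of $\D_0$ in $(\ker L)^\perp$. Given $p$, choose $1<q<\infty$
and $0<\vartheta<1$ with $1/p=\vartheta/2+(1-\vartheta)/q$. Then choose $M$ so that
$M\vartheta>(|\alpha|+1)/2$. By Propositions \ref{Lq} and \ref{L2} and the Riesz--Thorin theorem for
Hilbert space valued functions,
$$\|S_\theta f\|_p\le C\min(\theta,\theta^{-1})^{M\vartheta-1/2}\|f\|_p,\qquad f\in L^2\cap L^p.$$
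Consequently the integral
$$S=\int_0^\infty\theta^{-\alpha/2}S_\theta\,\frac{d\theta}\theta$$
defines a bounded operator on $L^2$, and $\|Sf\|_p\le C(p,\alpha,s)\|f\|_p$ for $f\in L^2\cap L^p$.
By \eqref{S}, $S$ vanishes on $\ker L$ and its range is orthogonal to $(\ker L)^N$.

For $b>-2M$ we have $\int_0^\infty t^bQ_t^2\,dt/t=c_bL^{-b}$ on $\D_0$, where
$c_b=2^{-2M-b}\Gamma(2M+b)$. For $f\in\D_0$ and $v\in\D_0^N$, the substitution $r=\theta t$ gives
\begin{align*}
\la Sf,v\ra&=\int_0^\infty\!\!\int_0^\infty t^{(\alpha+1)/2}r^{-\alpha/2}
\la XQ_t^2f,Q_r^2v\ra\,\frac{dr}r\frac{dt}t\\
&=c_{(\alpha+1)/2}\,c_{-\alpha/2}\,\la XL^{-(\alpha+1)/2}f,L^{\alpha/2}v\ra,
\end{align*}
where the double integral converges absolutely by \eqref{iso}. Hence
$T_\alpha=S/(c_{(\alpha+1)/2}c_{-\alpha/2})$ has the required properties. By uniqueness it does not
depend on $M$, and so not on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
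Let $j\ge0$ be an integer. From \eqref{Ta} we have
$$\la T_jL^{(j+1)/2}u,v\ra=\la Xu,L^{j/2}v\ra,\qquad
\la T_{-j}f,L^{j/2}v\ra=\la XL^{(j-1)/2}f,v\ra$$
for $f,u\in\D_0$ and $v\in\D_0^N$. These identities extend to $u\in\D$ and $v\in\D^N$. To see this,
truncate the spectra of $u$ and $v$ to $[\epsilon,1/\epsilon]$ and let $\epsilon\to0$, using
\eqref{iso}; components in $\ker L$ contribute to neither side. With $v=Xu$, the right side of the
second identity is $\la f,L^{(j+1)/2}u\ra$. Since the ranges of $T_{-j}^*$ and $L^{(j+1)/2}$ are
orthogonal to $\ker L$, we conclude that
$$L^{j/2}Xu=T_jL^{(j+1)/2}u,\qquad L^{(j+1)/2}u=T_{-j}^*L^{j/2}Xu\qquad(u\in\D).$$
Apply this to the components of $X^{k-1-j}u$ for $j=0,\dots,k-1$. We obtain
\begin{equation}\label{factor}
X^ku=T_0T_1\cdots T_{k-1}L^{k/2}u,\qquad L^{k/2}u=T_{1-k}^*\cdots T_{-1}^*T_0^*X^ku.
\end{equation}
Here each $T_j$ creates a new first index, each $T_{-j}^*$ removes the first index, and both act
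componentwise in the other indices. By Theorem \ref{single} for the exponents $p$ and $p'$, duality
and \eqref{MZ}, both products map $L^2\cap L^p$ into $L^2\cap L^p$ with $L^p$ norm at most
$C(p,k,s)$. For $u\in C_c^\infty$ the second identity shows that $L^{k/2}u\in L^p$, and the last
assertion of the theorem follows.

Taking $u=L^{-k/2}f$ with $f\in\D_0$ in \eqref{factor}, we see that $T_0\cdots T_{k-1}$ is the
bounded extension of $\RR^{(k)}$ to $L^2$. By continuity,
$f=T_{1-k}^*\cdots T_0^*\RR^{(k)}f$ for every $f$ orthogonal to $\ker L$. This gives both bounds for
$\RR^{(k)}$.
\end{proof}

We close with an endpoint consequence for $k=2$. It uses the following form of the method of
\cite{OSS}, stated in \cite[Section 3.2]{BHV}; see also \cite{Ou}. Let $e^{-tL}$ be a positive
contraction semigroup, strongly continuous on $L^1$ and $L^2$. Let $D$ be a linear map from the
domain of $L$ into a Hilbert space valued $L^2$ space, such that $\|Du\|_2\le c\|Lu\|_2$ and $Du=0$
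almost everywhere on $\{u=0\}$. Then $\|DL^{-1}f\|_{1,\infty}\le2c\|f\|_1$ for $f\in L^1\cap L^2$.

\begin{cor}
For every nilpotent system of step $s$ and every $f\in L^1\cap L^2$,
$$\|\RR^{(2)}f\|_{1,\infty}\le C(s)\|f\|_1.$$
\end{cor}
\begin{proof}
Take $D=\RR^{(2)}L$. Theorem \ref{main} gives the $L^2$ bound with $c=C(2,2,s)$. Regard $X_j$ as
the closed generator of its flow on $L^2$. Since $\D$ is a core for $L$, we have
$Du=(X_iX_ju)_{i,j}$ for all $u$ in the domain of $L$. A function $F$ in the domain of $X_j$ is
locally in $W^{1,2}$ along the flow line through almost every point, with derivative $X_jF$. The
derivative of such a function of one variable vanishes almost everywhere on its zero set. By
Fubini's theorem and the invariance of the measure, $X_jF=0$ almost everywhere on $\{F=0\}$.
Applying this twice shows that $Du=0$ almost everywhere on $\{u=0\}$.
\end{proof}

\end{document}
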